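\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\pagestyle{plain}

\title{Positive hyperbolic orbits of area-preserving maps and Reeb flows: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Asaoka and Shibata: on a closed connected three-manifold, a strongly nondegenerate Reeb flow with more than two simple periodic orbits has infinitely many simple positive hyperbolic ones. We also reprove their theorem on area-preserving surface maps, under weaker hypotheses. The proof compares two estimates for the number of periodic orbits of period at most $N$. If only finitely many orbits are positive hyperbolic, the Lefschetz formula bounds this number by $O(\log N)$. If there are infinitely many periodic orbits, it grows at least linearly along a subsequence.
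\end{abstract}

\maketitle

\section{Introduction and main results}

By Taubes' solution of the three-dimensional Weinstein conjecture~\cite{Tau}, a Reeb flow on a closed connected three-manifold always has a periodic orbit. If the flow is nondegenerate, the number of simple periodic orbits is two or infinite, by a theorem of Colin, Dehornoy and Rechtman~\cite{CDR}.

One can also ask which types of orbits must occur. The question whether a positive hyperbolic orbit exists was raised by Cristofaro-Gardiner, Hutchings and Pomerleano~\cite{CHP}. Shibata~\cite{Shi} found one such orbit for every nondegenerate Reeb flow with at least three simple periodic orbits. For strongly nondegenerate flows, Asaoka and Shibata~\cite{AS} found infinitely many. The purpose of this paper is to give a simpler proof of the latter result.

In~\cite{AS}, broken book decompositions reduce the problem to a theorem on area-preserving maps, and most of the work goes into that theorem. Positive entropy is treated by Katok's horseshoe theorem. For zero entropy, orbits of large prime period are constructed separately in genus zero, genus one and higher genus. The last two cases adapt the proofs in~\cite{LeC}, which involve forcing arguments and rotation sets on the torus. An analysis of the odd periods of the iterates $f^{2^m}$ then separates positive from negative hyperbolic orbits.

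We replace these steps by two estimates for the number $P(f,N)$ of periodic orbits of period at most $N$.
\begin{itemize}
\item If there are infinitely many periodic orbits, then $P(f,N)/N$ does not tend to zero. By Nielsen--Thurston theory, it suffices to consider maps isotopic to a product of disjoint Dehn twists. Every lift of such a map to the hyperbolic plane has rotation number zero at infinity, while a fixed point of index $+1$ has nonzero rotation number. So the Poincar\'e--Birkhoff theorem applies.
\item If only finitely many orbits are positive hyperbolic, then $P(f,N)=O(\log N)$. The reason is that every other orbit contributes a factor with nonnegative coefficients to the Lefschetz zeta function.
\end{itemize}
The argument is the same in every genus, and it uses neither entropy, nor Katok's theorem, nor forcing theory.

Several of the ideas have predecessors. Asaoka and Shibata blow up a fixed point of index $+1$ in genus zero~\cite{AS0,AS}. Cardona and Rechtman~\cite[Section~4]{CR}, following ideas of Le Calvez, use Brouwer's theorem on the compactified universal cover and blow up a fixed point there to obtain orbits of large period. The product expansion of the zeta function is classical; see Franks' work on period doubling~\cite{Fr}. A logarithmic bound appears in~\cite[Lemma~3.2]{Shi}, where it is derived from embedded contact homology for Reeb flows on rational homology spheres whose simple orbits are all negative hyperbolic. Our passage from flows to surfaces is that of~\cite{AS} and rests on the same results of~\cite{CDR}. No result of~\cite{AS} is assumed.

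The two theorems are stated below. Section~2 contains the two estimates and the proof for surfaces. Section~3 deduces the theorem for Reeb flows.

\subsection{Main result for Reeb flows}

Let $\lambda$ be a contact form on a closed connected three-manifold $M$, and let $R_\lambda$ be its Reeb vector field, so that $\lambda(R_\lambda)=1$ and $d\lambda(R_\lambda,\cdot)=0$. The \emph{multipliers} of a simple periodic orbit are the two eigenvalues of its linearized return map. Their product is $1$. The vector field is \emph{nondegenerate} if no multiplier is a root of unity. A simple orbit is then \emph{positive hyperbolic}, \emph{negative hyperbolic} or \emph{elliptic} according as its multipliers are positive, negative or non-real. If, in addition, stable and unstable manifolds of hyperbolic orbits always meet transversely, $R_\lambda$ is \emph{strongly nondegenerate}.

\begin{thm}[{\cite[Theorem~1.1]{AS}}]\label{thm:reeb}
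If $R_\lambda$ is strongly nondegenerate and has at least three simple periodic orbits, then infinitely many of its simple periodic orbits are positive hyperbolic.
\end{thm}

\subsection{Main result for area-preserving maps}

For an area-preserving surface diffeomorphism $f$, the multipliers of a point $p$ of minimal period $d$ are the eigenvalues of $df^d(p)$. Nondegeneracy and the three types are defined as above.

We write $\ind(p,f)$ for the index of an isolated fixed point. At a boundary point this means the index of $f\circ r$, where $r$ retracts an exterior collar onto the boundary. On a compact surface $\Sigma$, if the fixed points are isolated, their indices add up to the Lefschetz number
\[
L(f)=\sum_{i=0}^2(-1)^i\Tr\bigl(f_*|_{H_i(\Sigma;\QQ)}\bigr).
\]

\begin{thm}\label{thm:surface}
Let $f$ be a homeomorphism of a compact surface $\Sigma$, with or without boundary, whose restriction to $\Int\Sigma$ is a nondegenerate $C^1$ diffeomorphism preserving an area form. Suppose that
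\begin{itemize}
\item[(1)] $\Int\Sigma$ contains infinitely many periodic points;
\item[(2)] $\partial\Sigma$ contains finitely many periodic points, each of them is an isolated fixed point of every iterate $f^n$ that fixes it, and their indices are bounded independently of $n$.
\end{itemize}
Then infinitely many periodic points in $\Int\Sigma$ are positive hyperbolic.
\end{thm}

This contains \cite[Theorem~1.3]{AS}, where the total area is assumed finite and the boundary indices are assumed to lie in $\{-1,0\}$.

\section{Proof of Theorem~\ref{thm:surface}}

Throughout this section, $f$ satisfies the hypotheses of Theorem~\ref{thm:surface}. Its iterates then satisfy them too. Each set $\Fix(f^n)$ is compact and discrete, hence finite. Let $P(f,N)$ be the number of periodic orbits in $\Int\Sigma$ of minimal period at most $N$. For $p\in\Fix(f^n)\cap\Int\Sigma$, the index is the sign of $\det(I-df^n(p))=2-\Tr df^n(p)$. Thus
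\begin{equation}\label{eq:index}
\ind(p,f^n)=
\begin{cases}
-1&\text{if both eigenvalues of $df^n(p)$ are positive,}\\
+1&\text{if $df^n(p)$ has no positive eigenvalue.}
\end{cases}
\end{equation}

\subsection{Periodic points of large odd period}

We begin with the lower bound.

\begin{prop}\label{prop:lower}
We have $\limsup_{N\to\infty}P(f,N)/N>0$.
\end{prop}

The proof uses two classical theorems. Let $Y$ be a compact connected oriented surface with $\chi(Y)<0$, and put $X=\Int Y$. A \emph{multitwist} is a homeomorphism of $X$ which is the identity outside finitely many disjoint closed annuli with non-contractible cores, and which on each annulus has the form
\[
(\theta,s)\mapsto(\theta+ks,s),\qquad(\theta,s)\in\RR/\ZZ\times[0,1],
\]
for some $k\in\ZZ$. The identity counts as a multitwist.

\begin{thm}[Nielsen--Thurston; \cite{Thu,Iva,Jia}]\label{thm:NT}
Let $h$ be an orientation-preserving homeomorphism of $Y$. Then $\limsup_{n\to\infty}(\#\Fix(h^n))^{1/n}>1$, or some iterate of $h|_X$ is isotopic to a multitwist.
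\end{thm}

The first alternative holds if the Thurston canonical form has a pseudo-Anosov piece: the Nielsen number of $h^n$ is a lower bound for $\#\Fix(h^n)$, and its growth rate is the largest stretch factor \cite{Iva,Jia}. The second holds if there is no such piece.

The next statement is the Poincar\'e--Birkhoff theorem under the intersection hypothesis, a version that goes back to Ker\'ekj\'art\'o.

\begin{thm}[{see \cite{Gui} and \cite[Theorem~2.4]{LeC}}]\label{thm:PB}
Let $h$ be a homeomorphism of the closed annulus, isotopic to the identity, such that every essential simple closed curve in the interior meets its image. Suppose that a lift of $h$ has rotation numbers $\rho_0<\rho_1$ on the two boundary circles. Then every reduced fraction $m/n\in(\rho_0,\rho_1)$ is the rotation number of a periodic point of minimal period $n$.
\end{thm}

\begin{lemma}\label{lem:twist}
Let $g$ be a $C^1$ diffeomorphism of $X$ which preserves an area form and is isotopic to a multitwist $\tau$. Suppose that $g(p)=p$ and that $dg(p)$ has no positive eigenvalue. Then every sufficiently large odd integer is the minimal period of a periodic point of $g$.
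\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:twist}]
Choose a complete hyperbolic metric of finite area and write $X=\DD/\Gamma$, where $\DD$ is the open unit disk. Every lift of a homeomorphism of $X$ extends to a homeomorphism of $\overline\DD$, and isotopic homeomorphisms have lifts that agree on $\partial\DD$; see~\cite{CC}. Let $G$ be a lift of $g$ fixing a point $\tilde p$ over $p$, and let $\tilde\tau$ be the lift of $\tau$ that agrees with $G$ on $\partial\DD$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If a lift $H$ fixes both $z\in\DD$ and $\gamma z$, where $\gamma\in\Gamma$, then $H$ commutes with $\gamma$.
\end{itemize}
Indeed, $H\gamma H^{-1}$ and $\gamma$ are deck transformations that agree at $z$.

\medskip
\noindent\textbf{Step 1: $G$ has a fixed point on $\partial\DD$.}
By Brouwer's theorem, $\tilde\tau$ fixes some $z\in\overline\DD$, and we may assume $z\in\DD$. Every fixed point of $\tau$ is the base point of a non-contractible loop consisting of fixed points. Inside an annulus, take the circle $s=\mathrm{const}$. From outside, follow a path until it first meets an annulus, go around that boundary circle, and return. If there are no annuli, any non-contractible loop will do.

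Lift such a loop to a path starting at $z$. This path is fixed pointwise by $\tilde\tau$ and ends at $\gamma z$ with $\gamma\ne1$. By $(*)$, $\tilde\tau$ fixes all the points $\gamma^jz$, and hence their limit on $\partial\DD$ as $j\to\infty$. So does $G$.

\medskip
\noindent\textbf{Step 2: periodic points of $G$.}
Blow up $\tilde p$, that is, replace it by its circle of tangent rays. This turns $\overline\DD$ into a closed annulus. The induced homeomorphism preserves the orientation and both boundary circles, so it is isotopic to the identity. It has a fixed point on the outer circle by Step~1. It has none on the inner circle, because $dg(p)$ has no positive eigenvalue. For a suitable lift and a suitable direction of the angular coordinate, the boundary rotation numbers are therefore $0$ and some $\rho>0$.

An essential simple closed curve in the interior of the annulus bounds a compact disk $D\subset\DD$ containing $\tilde p$. If the curve were disjoint from its image, one of $D$ and $G(D)$ would lie in the interior of the other. This is impossible, since they have the same finite area for the lifted area form.

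By Theorem~\ref{thm:PB}, for every $n>1/\rho$ there is a point $z$ of minimal period $n$ for $G$ with rotation number $1/n$. As $0<1/n<\rho$, it lies in $\DD\setminus\{\tilde p\}$.

\medskip
\noindent\textbf{Step 3: for odd $n$, the projection of $z$ has minimal period $n$.}
Let $d$ be the minimal period of the projection. Then $d$ divides $n$, and $G^dz=\gamma z$ for some $\gamma\in\Gamma$. It suffices to show that $\gamma=1$.

Suppose that $\gamma\neq1$. Since $G^n$ fixes $z$ and $G^dz$, it commutes with $\gamma$ by $(*)$. Hence it permutes the one or two fixed points of $\gamma$ on $\partial\DD$. Let $\xi$ be one of them; it is periodic for $G$. An orientation-preserving circle homeomorphism with a fixed point has no periodic points of higher period, so $G\xi=\xi$ by Step~1.

The stabilizer of $\xi$ in the torsion-free Fuchsian group $\Gamma$ is infinite cyclic, and conjugation by $G$ is an automorphism of it. Thus $G\gamma G^{-1}=\gamma^{\pm1}$. The sign is $+$, because $n$ is odd and $G^n$ commutes with $\gamma$. It follows that $z=G^nz=\gamma^{n/d}z$. This is a contradiction, since $\Gamma$ is torsion-free and acts freely on $\DD$.
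\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
Since $P(f^k,N)\le kP(f,kN)$, we may replace $f$ by an iterate. We may therefore assume that $\Sigma$ is connected and that $f$ fixes three interior points. Blow them up to obtain a compact surface $Y$ with $\chi(Y)<0$ and an induced homeomorphism $h$. The periodic points of $h$ on the new circles are eigenrays at hyperbolic points, so $h$ has finitely many periodic points on $\partial Y$. Hence
\[
\#\Fix(h^n)\le nP(f,n)+O(1),
\]
and we are done if the first alternative of Theorem~\ref{thm:NT} holds.

Otherwise, after a further iteration, $f$ is isotopic on $X=\Int Y$ to a multitwist $\tau$. On $H_1(X;\QQ)$ we have $(\tau_*-I)^2=0$, because the image of $\tau_*-I$ lies in the span of the cores of the annuli. Since $H_1(X;\QQ)$ surjects onto $H_1(\Sigma;\QQ)$, the action of $f$ on the latter is unipotent. So $L(f^n)=\chi(\Sigma)$ for all $n$.

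By (1), the number of fixed points of $f^n$ in $X$ is unbounded. By (2), those in $\Sigma\setminus X$ make a bounded contribution to $L(f^n)$. The indices in $X$ therefore cannot all be $-1$, and some iterate $g=f^n$ has a fixed point $p\in X$ of index $+1$. By \eqref{eq:index}, Lemma~\ref{lem:twist} applies to $g|_X$ and the multitwist $\tau^n$. It gives $P(g,N)\ge N/2-O(1)$.
\end{proof}

\subsection{The Lefschetz zeta function}

We turn to the upper bound.

\begin{prop}\label{prop:upper}
If only finitely many periodic points in $\Int\Sigma$ are positive hyperbolic, then $P(f,N)=O(\log N)$.
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{prop:upper}]
Let $a_n$ be the sum of $\ind(p,f^n)$ over those $p\in\Fix(f^n)\cap\Int\Sigma$ which are elliptic or negative hyperbolic as periodic points of $f$. By \eqref{eq:index}, an orbit of minimal period $d$ contributes $d$ to $a_{kd}$ if it is elliptic, and $(-1)^{k+1}d$ if it is negative hyperbolic. Writing $d(o)$ for the minimal period of an orbit $o$, we obtain an identity of formal power series
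\begin{equation}\label{eq:product}
Z(t):=\exp\sum_{n\ge1}\frac{a_n}{n}t^n
=\prod_{o\text{ elliptic}}\frac1{1-t^{d(o)}}
\prod_{o\text{ neg.\ hyp.}}\bigl(1+t^{d(o)}\bigr).
\end{equation}

Let $A$ be the action of $f$ on $H_1(\Sigma;\QQ)$. In the Lefschetz formula for $f^n$, the positive hyperbolic points, the boundary points, and the traces on $H_0$ and $H_2$ all make bounded contributions. Hence $a_n=-\Tr A^n+c_n$, where $|c_n|\le K$ for a constant $K$, and
\[
Z(t)=\det(I-tA)\,\exp\sum_{n\ge1}\frac{c_n}{n}t^n .
\]
The series $Z$ thus converges for $|t|<1$, and there is a constant $C$ such that $Z(t)\le C(1-t)^{-K}$ for $0\le t<1$.

Let $m$ be the number of orbits in \eqref{eq:product} with $d(o)\le N$. Coefficient by coefficient, $Z(t)$ dominates the product of $1+t^{d(o)}$ over these orbits. At $t=1-\frac1{2N}$ we have $t^{d(o)}\ge t^N\ge\frac12$ for each of them, so
\[
(3/2)^m\le C(2N)^K .
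\]
Therefore $m=O(\log N)$. Finally, $P(f,N)=m+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:surface}]
By Proposition~\ref{prop:lower}, $P(f,N)$ is not $O(\log N)$. By Proposition~\ref{prop:upper}, there must be infinitely many positive hyperbolic periodic points in $\Int\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reeb}}

A \emph{Birkhoff section} is a compact immersed surface $S$ in $M$ whose interior is embedded and transverse to the flow, whose boundary covers periodic orbits, and which every trajectory meets within a bounded time. Blow up each boundary orbit to its torus of normal rays. The flow extends smoothly and acts on these tori by its linearization. The section is \emph{$\partial$-strong} if its boundary lifts to an embedded global cross-section of the flow on the tori \cite[Definition~2.2]{CDR}. In that case the first return map of the extended flow is a diffeomorphism $\varphi$ of the compact surface $S$.

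\begin{thm}[Colin--Dehornoy--Rechtman \cite{CDR}]\label{thm:CDR}
Let $R_\lambda$ be nondegenerate.
\begin{itemize}
\item[(a)] The number of simple periodic orbits is two or infinite.
\item[(b)] The flow has a homoclinic orbit or a heteroclinic cycle between hyperbolic periodic orbits, or it has a $\partial$-strong Birkhoff section.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem~1.2]{CDR}. The alternatives in (b) correspond to whether or not the broken book of \cite[Theorem~1.1]{CDR} has a broken binding component. See \cite[Lemma~4.11]{CDR} for the first, and \cite[Section~2]{CDR} and \cite[Section~3]{CDHR} for the second. As in~\cite{AS}, we need one lemma for each.

\begin{lemma}\label{lem:horseshoe}
A Reeb flow with a transverse homoclinic orbit or a transverse heteroclinic cycle has infinitely many simple positive hyperbolic periodic orbits.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:horseshoe}]
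By the inclination lemma, a transverse cycle yields a transverse homoclinic orbit. The homoclinic theorem of Smale and Shilnikov \cite{Sma,Shil} then gives a compact hyperbolic invariant set with a cross-section on which the first return map is conjugate to the shift on $\{0,1\}^{\ZZ}$. Orient the unstable line bundle continuously over this Cantor set. Put $\varepsilon(w)=\pm1$ according as the return map preserves or reverses this orientation at $w$. By continuity, there is $\ell$ such that $\varepsilon(w)$ depends only on the block $w_{-\ell}\cdots w_\ell$.

For $j>2\ell$, repeat the word $0^j10^{j+2}1$ periodically. The resulting sequence has minimal period $2j+4$, so different $j$ give different simple orbits. A block of length $2\ell+1$ in this sequence contains at most one symbol $1$, and each block containing a $1$ occurs exactly twice per period. Since the period is even, the zero block also occurs an even number of times. The product of $\varepsilon$ over one period is therefore $+1$, and the multipliers of the orbit are positive.
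\end{proof}

\begin{lemma}\label{lem:boundary}
If $R_\lambda$ is nondegenerate, the return map $\varphi$ of a $\partial$-strong Birkhoff section $S$ satisfies condition \textup{(2)} of Theorem~\ref{thm:surface}.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:boundary}]
The torus over an elliptic orbit contains no closed trajectory. Over a hyperbolic orbit, only the trajectories of the four eigenrays are closed. So $\varphi$ has finitely many periodic points on $\partial S$.

Let $p\in\Fix(\varphi^n)\cap\partial S$. The flow conjugates the germ of $\varphi^n$ at $p$ to the germ, at an invariant ray, of the blow-up of an iterate $F$ of the Poincar\'e map of the boundary orbit. Choose coordinates $(x,y)$ in which this ray is the positive $x$-axis and $dF(0)=\operatorname{diag}(a,a^{-1})$, with $a>0$ and $a\ne1$. In the blow-up chart $(x,u)$, where $y=xu$ and $x\ge0$, the germ is
\[
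(x,u)\mapsto(ax,\;bx+a^{-2}u)+o(|x|+|u|)
\]
for some $b\in\RR$. Put $x_+=\max(x,0)$ and $r(x,u)=(x_+,u)$. The leading part of $\mathrm{id}-\varphi^n\circ r$ is
\[
V(x,u)=\bigl(x-ax_+,\;(1-a^{-2})u-bx_+\bigr).
\]
For every value of $b$, this map is positively homogeneous and vanishes only at the origin. Hence $p$ is an isolated fixed point, and its index is the degree of $V$, which we may compute with $b=0$. If $a>1$, the first component of $V$ is never positive, and the degree is $0$. If $a<1$, then $V$ is an orientation-reversing homeomorphism, and the degree is $-1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:reeb}]
If the first alternative of Theorem~\ref{thm:CDR}(b) holds, the connecting orbits are transverse by strong nondegeneracy, and Lemma~\ref{lem:horseshoe} gives the conclusion.

Otherwise, let $\varphi$ be the return map of a $\partial$-strong Birkhoff section $S$. It preserves the area form $d\lambda$ on $\Int S$. Its periodic orbits in $\Int S$ correspond bijectively to the simple Reeb orbits other than the finitely many boundary orbits, and corresponding orbits have the same multipliers. In particular, $\varphi$ is nondegenerate on $\Int S$. Since there are at least three simple Reeb orbits, Theorem~\ref{thm:CDR}(a) gives condition~(1) of Theorem~\ref{thm:surface}. Lemma~\ref{lem:boundary} gives condition~(2). Thus $\varphi$ has infinitely many positive hyperbolic periodic orbits in $\Int S$, and the corresponding simple orbits of $R_\lambda$ are positive hyperbolic.
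\end{proof}

\end{document}
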